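# A short proof of the basis theorem for symmetrized noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty found an explicit basis of $K_0(A_\theta\rtimes\mathbb Z_2)\cong\mathbb Z^{3\cdot2^{n-1}}$ for the flip action on an $n$-dimensional noncommutative torus. We give a short proof that works at a fixed $\theta$, with no deformation, irrationality assumption or Chern character. Modulo classes from proper coordinate subtori, $K_0$ needs at most two generators, and the index of the harmonic oscillator identifies them.

## 1. Introduction

Let $\theta$ be a real skew-symmetric $n\times n$ matrix, and put $e(t)=e^{2\pi it}$. The noncommutative torus $A=A_\theta$ is the universal C\*-algebra generated by unitaries $U_1,\dots,U_n$ with $U_jU_k=e(\theta_{jk})U_kU_j$. The crossed product $B=B_\theta=A\rtimes\mathbb Z_2$ is obtained by adjoining a self-adjoint unitary $W$ with $WU_jW=U_j^*$.

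**Known results.** One has
$$K_0(B)\cong\mathbb Z^{3\cdot2^{n-1}},\qquad K_1(B)=0.$$
Kumjian [Ku] proved this for $n=2$. Farsi and Watling [FW] treated totally irrational $\theta$ using Natsume's exact sequence. A gap in their argument was found in [CL], which also treats $n=3$, and was repaired in [CFW]. Echterhoff, Lück, Phillips and Walters [ELPW] showed that the groups do not depend on $\theta$. Davis and Lück [DL] computed them for $\theta=0$.

The strongest result is Chakraborty's explicit basis [C]. For "strongly totally irrational" $\theta$ it consists of Rieffel-type projections [C, Theorem 0.1]. For arbitrary $\theta$, after a suitable integer translation, it consists of Heisenberg modules [C, Theorem 0.2]. He deduces an isomorphism theorem [C, Theorem 0.3]. For related results on Morita equivalence see [C2, CK].

To my knowledge, [C] contains the only proof of the basis theorem in all dimensions. It first computes every map in Natsume's sequence on explicit generators. This uses Elliott's trace formula, Walters's Chern character, a formula for the boundary map, and an induction through Morita equivalences. To reach general $\theta$, it then constructs strongly totally irrational matrices, paths of matrices with positive Pfaffian minors, and continuous fields of modules, and applies the Baum–Connes theorem.

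**What is new.** We prove the basis theorem without any of those steps, and without assuming the groups known. The proof consists of one index computation (§3) and one induction (§4). It also gives slightly more:

- The modules form a basis for every translate of $\theta$ with nonzero Pfaffian minors, and for every choice of signs in their definition.
- The projections form a basis without any irrationality hypothesis.

Section 5 checks that our generators include those of [C]. Section 6 derives a sharper form of the isomorphism theorem.

We use four standard tools, each stated where it is needed: Rieffel's construction of Heisenberg modules, the index pairing, and the Pimsner–Voiculescu and Natsume exact sequences. The use of Natsume's sequence goes back to [Ku, FW]. The idea that the Dirac operator twisted by a Heisenberg module is a harmonic oscillator is due to Connes [Co1, Co2]. Here we make it equivariant and shift the lattice by one half, so that the index vanishes on all proper coordinate subtori.

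## 2. The generators and the theorem

Write $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$, let $\theta_S$ be the principal submatrix, and let $A_S\subseteq A$ and $B_S\subseteq B$ be the corresponding subalgebras. Thus $A_\emptyset=\mathbb C$ and $B_\emptyset=C^*(W)=\mathbb C^2$. Normalize the monomials $U^m$, $m\in\mathbb Z^n$, so that
$$U^mU^{m'}=e(m^t\theta m'/2)\,U^{m+m'},\qquad WU^mW=U^{-m}.$$
A hat denotes the dual automorphism of $B$, which fixes $A$ and sends $W$ to $-W$. It also denotes the induced map on $K_0(B)$.

Call $\theta$ *regular* if $\theta_I$ is invertible whenever $|I|$ is even. Adding an integer skew-symmetric matrix $M$ to $\theta$ changes neither $A$ nor $B$. The product of the Pfaffian minors of $\theta+M$ is a nonzero polynomial in the entries of $M$. Hence **every $\theta$ has a regular integer translate**.

### Heisenberg modules

Suppose $n=2p$ and $\theta$ is invertible. Choose a linear isomorphism $T\colon\mathbb R^n\to\mathbb R^p\times\mathbb R^p$, written $Tx=(a,b)$, such that $x^t\theta x'=a\cdot b'-b\cdot a'$. For $f$ in the Schwartz space $\mathcal S=\mathcal S(\mathbb R^p)$ and every real vector $x\in\mathbb R^n$, put
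$$(fU^x)(s)=e\big(b\cdot(s-a/2)\big)f(s-a),\qquad (fW)(s)=f(-s).$$
These operators are unitary on $L^2(\mathbb R^p)$, and
$$(fU^x)U^y=e(x^t\theta y/2)\,fU^{x+y},\qquad (fU^x)W=(fW)U^{-x}.\tag{1}$$
Let $(\cdot,\cdot)$ be the $L^2$ inner product, linear in the second variable, and put
$$\langle f,g\rangle=\sum_{m\in\mathbb Z^n}(fU^m,g)\,U^m.\tag{2}$$

We use the following facts from [Ri, §§2–3]; see also [Lu]. The coefficients in (2) decrease rapidly. The formula defines an $A$-valued inner product, continuous for the Schwartz topology. There is a finite *frame*, meaning $f_1,\dots,f_N\in\mathcal S$ such that
$$g=\sum_i f_i\langle f_i,g\rangle\qquad(g\in\mathcal S).$$

By (1), the completion $E$ of $\mathcal S$ is a right $B$-module. We call it a *Heisenberg module*. The map $g\mapsto\big(\tfrac12\langle f_i,g\rangle+\tfrac12\langle f_i,gW\rangle W\big)_i$ from $E$ to $B^N$ is $B$-linear, with left inverse $(b_i)\mapsto\sum f_ib_i$. So $[E]\in K_0(B)$ is the class of the projection $q\in M_N(B)$ with entries
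$$q_{ij}=\tfrac12\langle f_i,f_j\rangle+\tfrac12\langle f_i,f_jW\rangle W.\tag{3}$$
Note that $q+\hat q=(\langle f_i,f_j\rangle)$ is a projection over $A$. For $p=0$ we have $E=\mathbb C$ and $q=\frac12(1+W)$.

### The basis

Let $\theta$ be regular. Let $I,J\subseteq[n]$ be disjoint, and put $U_J=\prod_{j\in J}U_j$. A *$J$-embedding* is a unital \*-homomorphism $\iota\colon B_I\to B$ with
$$\iota(U_i)\in\mathbb T\,U_i\quad(i\in I),\qquad \iota(W)\in\mathbb T\,U_JW.$$
Such maps exist. Indeed, $(U_JW)^2$ is a scalar and $U_JW$ conjugates $U_i$ to a multiple of $U_i^*$, so rescaling restores the relations of $B_I$. Each $J$-embedding takes values in $B_{I\cup J}$ and commutes with the dual automorphism.

For $|I|$ even, a *class of type $(I,J)$* is a class $z=\iota_*[E]$, where $\iota$ is a $J$-embedding and $E$ is a Heisenberg module for $\theta_I$. By the remark after (3),
$$z+\hat z\ \text{ lies in the image of }K_0(A_I).\tag{4}$$

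Call $(I,J)$ *admissible* if $|I|$ is even, $|J|\le2$, and every element of $J$ exceeds every element of $I$. A nonempty set of even size equals $I\cup J$ for exactly two admissible pairs. Every other set does so for exactly one. So for $n\ge1$ there are $3\cdot2^{n-1}-1$ admissible pairs.

**Theorem 1.** *Let $\theta$ be regular. For each admissible pair choose any class $z_{I,J}$ of type $(I,J)$. These classes and $[1]$ form a basis of $K_0(B)$, and $K_1(B)=0$.*

*In particular, $K_0(B_\theta)\cong\mathbb Z^{3\cdot2^{n-1}}$ and $K_1(B_\theta)=0$ for every $\theta$ and every $n\geq1$.*

Call a class in $K_i(B)$ *lower* if it is a sum of classes coming from subalgebras $B_S$ with $S\subsetneq[n]$. Let $\overline K_i(B)$ be the quotient of $K_i(B)$ by the lower classes. Define lower classes and $\overline K_i(A)$ for $A$ in the same way.

## 3. One index

We recall the index pairing [Co2, Chapter IV]. Let a unital C\*-algebra act by even operators on a graded Hilbert space, and let $D$ be an odd self-adjoint operator with compact resolvent. Call an element *smooth* if it preserves $\operatorname{dom}D$ and has bounded commutator with $D$. Suppose the smooth elements are dense. Then every projection over the algebra is equivalent to a smooth one. For a smooth projection $r$, the compression $rDr$ is self-adjoint with compact resolvent, and $[r]\mapsto\operatorname{ind}(rDr)$ defines a homomorphism $K_0\to\mathbb Z$. Here the index is the dimension of the even part of the kernel minus that of the odd part.

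**Proposition 2.** *Let $n=2p\ge2$ and let $z$ have type $([n],\emptyset)$. There is a homomorphism $\mu\colon\overline K_0(B)\to\mathbb Z$ with $\mu(z)=1$ and $\mu(\hat z)=0$.*

*Proof.* An $\emptyset$-embedding of $B$ into itself is an automorphism preserving each $B_S$. So we may assume $z=[q]$, with $q$ as in (3).

**Definition of $\mu$.** Let $\Lambda$ be the exterior algebra of $\mathbb C^p$, with grading operator $\Gamma$ and exterior multiplications $\varepsilon_1,\dots,\varepsilon_p$. For $Tx=(a,b)$ put
$$c(x)=\sum_k\big((a_k+ib_k)\varepsilon_k+(a_k-ib_k)\varepsilon_k^*\big),\qquad\text{so that }c(x)^2=|Tx|^2.$$
Let $H=\ell^2\big((\mathbb Z+\frac12)^n\big)\otimes\Lambda$, graded by $\Gamma$. Define a representation of $B$ and an operator $D$ on $H$ by
$$\begin{aligned}
U^m(\delta_x\otimes v)&=e(m^t\theta x/2)\,\delta_{m+x}\otimes v,\\
W(\delta_x\otimes v)&=\delta_{-x}\otimes\Gamma v,\\
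D(\delta_x\otimes v)&=\delta_x\otimes c(x)v.
\end{aligned}$$
The operator $D$ is odd and self-adjoint with compact resolvent. It commutes with $W$, and $[D,U^m]=c(m)U^m$ is bounded. Let $\mu\colon K_0(B)\to\mathbb Z$ be the resulting index pairing.

**Vanishing on lower classes.** Let $j\notin S$, and let $r$ be a smooth projection over $B_S$. Let $\mathbf e_j$ be the $j$th coordinate vector. Multiplication by $x_jc(\mathbf e_j)$ commutes with $W$ and with every $U_i$, $i\ne j$, and hence with $r$.

For $t\ge0$ put $D_t=D+t\,x_jc(\mathbf e_j)$, which is multiplication by $c(x+tx_j\mathbf e_j)$. These operators have a common domain, and $[D_t,r]=[D,r]$. With the graph norm on that domain, $rD_tr$ is a norm-continuous path of Fredholm operators, so its index is constant. Since $|x_j|\ge\frac12$, every $\xi=r\xi$ in the domain satisfies
$$\|rD_t\xi\|\ \ge\ \|D_t\xi\|-\|[D,r]\xi\|\ \ge\ \Big(\frac{1+t}{2\|T^{-1}\|}-\|[D,r]\|\Big)\|\xi\|.$$
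For large $t$ the kernel is therefore zero, and $\mu[r]=0$.

**The values on $q$ and $\hat q$.** On $\mathcal H=L^2(\mathbb R^p)\otimes\Lambda$, consider the closure $Q$ of the following operator on $\mathcal S\otimes\Lambda$:
$$Q=\sum_k(L_k\otimes\varepsilon_k+L_k^*\otimes\varepsilon_k^*),\qquad L_k=s_k+\frac1{2\pi}\frac{\partial}{\partial s_k}.$$
Its square is the harmonic oscillator $\sum_k(L_k^*L_k+\pi^{-1}\varepsilon_k\varepsilon_k^*)$. So $Q$ is self-adjoint with compact resolvent, and its kernel is spanned by $e^{-\pi|s|^2}\otimes1$.

The involution $w(f\otimes v)=fW\otimes\Gamma v$ commutes with $Q$ and fixes this vector. Put $w_\pm=\frac12(1\pm w)$. Then
$$\operatorname{ind}(Q|_{w_+\mathcal H})=1,\qquad \operatorname{ind}(Q|_{w_-\mathcal H})=0.\tag{5}$$

To compare $Q$ with $D$, define $\Phi_f(\delta_x\otimes v)=fU^x\otimes v$ for $f\in\mathcal S$. By (1),
$$(fU^{m+x},gU^x)=e(m^t\theta x/2)\,(fU^m,g).$$
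The right side is the $(m+x,x)$ matrix entry of $\langle f,g\rangle$ in our representation. Hence $\Phi_f\colon H\to\mathcal H$ is bounded, and the first identity below holds. The other two follow directly from (1).
$$\Phi_f^*\Phi_g=\langle f,g\rangle,\qquad \Phi_{fU^m}=\Phi_fU^m,\qquad w\Phi_f=\Phi_{fW}W.\tag{6}$$

Put $\Phi=(\Phi_{f_1},\dots,\Phi_{f_N})\colon H^N\to\mathcal H$. By (6) and the frame identity, $\Phi\Phi^*\Phi_g=\Phi_g$ for all $g\in\mathcal S$, so $\Phi\Phi^*=1$. By (3) and (6),
$$q=\Phi^*w_+\Phi,\qquad \hat q=\Phi^*w_-\Phi.$$
Thus $\Phi$ restricts to grading-preserving unitaries $qH^N\to w_+\mathcal H$ and $\hat qH^N\to w_-\mathcal H$.

Direct differentiation gives $L_k(fU^x)=(L_kf)U^x+(a_k+ib_k)fU^x$, and likewise for $L_k^*$ with $a_k-ib_k$. Therefore
$$Q\Phi_f-\Phi_fD=\sum_k\big(\varepsilon_k\Phi_{L_kf}+\varepsilon_k^*\Phi_{L_k^*f}\big)$$
on finitely supported vectors. The right side is bounded, so by closedness the identity holds on all of $\operatorname{dom}D$.

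It follows that $\Phi$ carries $qDq$ to a restriction of $Q|_{w_+\mathcal H}$ plus a bounded odd symmetric operator. Both operators are self-adjoint, so they are equal. The same holds for $\hat q$ and $w_-$. Bounded perturbations do not change the index of an operator with compact resolvent, so (5) gives $\mu[q]=1$ and $\mu[\hat q]=0$. ∎

## 4. Proof of Theorem 1

We use two exact sequences for a unital C\*-algebra $C$. For an automorphism homotopic to the identity, the Pimsner–Voiculescu sequence [PV] reduces to
$$0\to K_i(C)\to K_i(C\rtimes\mathbb Z)\xrightarrow{\partial}K_{i-1}(C)\to0.$$
For an action of $G_1*G_2$ with $G_1=G_2=\mathbb Z_2$, Natsume's sequence ([Na]; see also [Pi]) is
$$\cdots\to K_i(C)\to K_i(C\rtimes G_1)\oplus K_i(C\rtimes G_2)\to K_i\big(C\rtimes(G_1*G_2)\big)\xrightarrow{\partial}K_{i-1}(C)\to\cdots.$$
The unlabelled maps are induced, up to sign, by inclusions. In both cases $\partial$ is the boundary map of a Toeplitz extension built functorially from $C$. It therefore commutes with inclusions of invariant unital subalgebras. We need nothing else about $\partial$.

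For $n\ge1$, put $A'=A_{[n-1]}$ and $B'=B_{[n-1]}$.

**Lemma 3.** *For $n\ge1$, both $K_0(A)$ and $K_1(A)$ are free of rank $2^{n-1}$. For $n\ge0$, the group $\overline K_i(A)$ is $\mathbb Z$ if $i\equiv n\pmod2$, and is $0$ otherwise.*

*Proof.* We have $A=A'\rtimes\mathbb Z$. The automorphism rescales the generators, so it is homotopic to the identity. The first claim follows by induction.

The kernel of $\partial$ is the image of $K_i(A')$, which is lower. Applying the same sequence to each $A_S$ with $n\in S$ shows that $\partial$ maps the lower classes of $A$ onto those of $A'$. Hence $\overline K_i(A)\cong\overline K_{i-1}(A')\cong\dots\cong K_{i-n}(\mathbb C)$. ∎

We now prove Theorem 1 by induction on $n\ge0$, together with the following statement.

> $(*)$ If $n$ is odd, any class of type $([n-1],\{n\})$ generates $\overline K_0(B)$. If $n$ is even and $z$ has type $([n],\emptyset)$, then $z$ and $\hat z$ generate $\overline K_0(B)$.

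For $n=0$ we have $B=\mathbb C^2$, and everything is clear.

Let $n\ge1$, and fix an $\{n\}$-embedding $\kappa\colon B'\to B$. The involutions $W$ and $U_nW$ exhibit $B$ as $A'\rtimes(\mathbb Z_2*\mathbb Z_2)$. The two crossed products by $\mathbb Z_2$ are $B'$ and $\kappa(B')\cong B'$. Since $K_1(B')=0$ by induction, Natsume's sequence becomes
$$0\to K_1(B)\to K_0(A')\to K_0(B')^2\xrightarrow{\ \mathrm{incl}_*+\kappa_*\ }K_0(B)\xrightarrow{\partial}K_1(A')\to0.\tag{7}$$
The same holds for each $B_S$ with $n\in S$. So, as in Lemma 3, $\partial$ maps the lower classes of $B$ onto those of $A'$. The image of $\mathrm{incl}_*$ is lower, and $\kappa_*$ takes lower classes to lower classes. Thus (7) gives an exact sequence
$$\overline K_0(B')\xrightarrow{\kappa_*}\overline K_0(B)\to\overline K_1(A')\to0.\tag{8}$$

**Odd $n$.** By Lemma 3, $\overline K_1(A')=0$. A class of type $([n-1],\{n\})$ has the form $z=\kappa_*y$, with $y\in K_0(B')$ of type $([n-1],\emptyset)$. By (8) and $(*)$ for $B'$, the classes $z$ and $\hat z$ generate $\overline K_0(B)$. Their sum is lower by (4), so $z$ alone generates.

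**Even $n$.** By Lemma 3, $\overline K_1(A')\cong\mathbb Z$. Let $z$ have type $([n],\emptyset)$ and let $z'$ have type $([n-2],\{n-1,n\})$. Then $z'$ is the image under $\kappa_*$ of a class of type $([n-2],\{n-1\})$. By (8) and $(*)$ for $B'$,
$$\overline K_0(B)/\mathbb Zz'\cong\mathbb Z.\tag{9}$$
So $\overline K_0(B)$ is generated by two elements.

By Proposition 2, the map $y\mapsto(\mu(y),\mu(\hat y))$ sends $z,\hat z$ to the standard basis of $\mathbb Z^2$. A surjection from a two-generated abelian group onto $\mathbb Z^2$ is an isomorphism. Hence $z,\hat z$ is a basis of $\overline K_0(B)$, which proves $(*)$.

By (4), $\widehat{z'}=-z'$ in $\overline K_0(B)$. So $z'=k(z-\hat z)$ there for some integer $k$, and (9) forces $k=\pm1$. Thus $z,z'$ is also a basis of $\overline K_0(B)$.

**Conclusion.** In both cases, the classes $z_{I,J}$ with $I\cup J=[n]$ generate $\overline K_0(B)$. By induction, applied to each $B_S$ with $S\subsetneq[n]$, the remaining $z_{I,J}$ and $[1]$ generate the lower classes. So our $3\cdot2^{n-1}$ classes generate $K_0(B)$.

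Counting ranks in (7) gives
$$\operatorname{rk}K_0(B)-\operatorname{rk}K_1(B)=2\operatorname{rk}K_0(B')-\operatorname{rk}K_0(A')+\operatorname{rk}K_1(A')=3\cdot2^{n-1}.$$
(For $n=1$ the middle expression is $4-1+0$.) Hence the generators form a basis, and $K_1(B)$ has rank zero. By (7), $K_1(B)$ embeds in the free group $K_0(A')$, so $K_1(B)=0$. ∎

## 5. Chakraborty's modules and projections

The generators $\mathcal E_{I,J}$ and $P_{I,J}$ of [C] are indexed by our admissible pairs. To recover his theorems, we need only check from their definitions that they have type $(I,J)$. We write $f\boxtimes g$ for the function $(s,s')\mapsto f(s)g(s')$.

### The modules

Let $|I|=2p$. Order the coordinates so that $I$ comes first, and let $\gamma$ be the upper right block of $\theta$. The module $\mathcal E_I$ of [C, §§2–3] is a completion of $\mathcal S(\mathbb R^p\times\mathbb Z^{n-2p})$. Its inner product is given by formula (2), $W$ acts by reflection in the origin, and
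$$(f\boxtimes\delta_0)U^{(k,l)}=e(-k^t\gamma l/2)\,(fU^k)\boxtimes\delta_l,$$
where $f$ lies in a Heisenberg module $E$ for $\theta_I$. The map $f\otimes a\mapsto(f\boxtimes\delta_0)a$ preserves inner products, has dense range and respects $W$. So
$$\mathcal E_I\cong E\otimes_{A_I}A=E\otimes_{B_I}B.$$

The module $\mathcal E_{I,J}$ of [C, §4] is the transport of $\mathcal E_I$ along an automorphism of $B$ that restricts to a $J$-embedding on $B_I$. It therefore has type $(I,J)$. We obtain the following, which contains [C, Theorem 0.2].

**Corollary 4.** *For any $\theta$, the class $[1]$ and the classes $[\mathcal E_{I,J}]$, formed using any regular integer translate of $\theta$, are a basis of $K_0(B_\theta)$.*

### The projections

We recall the construction of [C, §2 and Appendix A], which follows [Bo, CH]. Let $n=2p\geq2$ and suppose $\lambda=\theta_{12}\in(0,1)$. With $\alpha$ the upper left $2\times2$ block, write
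$$\theta=\begin{pmatrix}\alpha&\gamma\\-\gamma^t&\beta\end{pmatrix},\qquad M=\alpha^{-1}\gamma,\qquad F(\theta)=\beta+\gamma^t\alpha^{-1}\gamma.$$
Let $E_1$ be the Heisenberg module for $\alpha$ with $T=\operatorname{diag}(\lambda,1)$, and put $Y=\mathcal E_{\{1,2\}}=E_1\otimes_{A_{\{1,2\}}}A$. The algebra $A_{F(\theta)}$, with monomials $V^l$, acts on the left of $Y$. In our notation the action is
$$V^l(g\otimes a)=gU^{-Ml}\otimes U^{(0,l)}a.$$

Choose a smooth, real, even function $g_0$, supported in $[-\frac12,\frac12]$, with $\sum_{k\in\mathbb Z}g_0(s-k\lambda)^2=1$. It is called $\sqrt\phi$ in [C]. Fourier expansion on intervals of length one gives
$$g_0\langle g_0,g\rangle=\sum_k g_0(\,\cdot-k\lambda)^2g=g.$$
So $g_0$ alone is a frame for $E_1$, and $g_0\otimes1$ is a frame for $Y$.

The Rieffel-type projection $P_\theta\in A$ is defined recursively, starting with $P=1$ in dimension zero, by
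$$P_\theta=\big\langle g_0\otimes1,\ P_{F(\theta)}(g_0\otimes1)\big\rangle.$$
This makes sense when $F^j(\theta)_{12}\in(0,1)$ for $0\le j<p$.

**Lemma 5.** *Under this hypothesis $\theta$ is invertible, and $P_\theta=\langle f,f\rangle$ for an even Schwartz function $f$ that is by itself a frame for a Heisenberg module for $\theta$.*

*Proof.* The case $p=0$ is trivial. By induction, $P_{F(\theta)}=\langle\eta_0,\eta_0\rangle$ for such a function $\eta_0$ in a Heisenberg module for $F(\theta)$. Block multiplication gives
$$(k,l)^t\theta(k',l')=(k+Ml)^t\alpha(k'+Ml')+l^tF(\theta)l'.$$
So $\theta$ is invertible, and $(g\boxtimes\eta)U^{(k,l)}=gU^{k+Ml}\boxtimes\eta V^l$ defines a Heisenberg module $E$ for $\theta$.

By (1), $(gU^k,g'U^{-Ml})=e(-k^t\gamma l/2)\,(gU^{k+Ml},g')$. Also $U^{(k,0)}U^{(0,l)}=e(k^t\gamma l/2)\,U^{(k,l)}$. The phases cancel, and hence
$$\begin{aligned}
\big\langle g\otimes1,\langle\eta,\eta'\rangle(g'\otimes1)\big\rangle
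&=\sum_{k,l}(gU^{k+Ml},g')\,(\eta V^l,\eta')\,U^{(k,l)}\\
&=\langle g\boxtimes\eta,\ g'\boxtimes\eta'\rangle.
\end{aligned}\tag{10}$$
Thus the even function $f=g_0\boxtimes\eta_0$ satisfies $\langle f,f\rangle=P_\theta$.

For $\xi=g\boxtimes\eta$ and $\xi'=g'\boxtimes\eta'$, equation (10) and the frame identities for $g_0\otimes1$ and $\eta_0$ give
$$\langle\xi,f\rangle\langle f,\xi'\rangle=\big\langle g\otimes1,\ \langle\eta,\eta_0\rangle\langle\eta_0,\eta'\rangle(g'\otimes1)\big\rangle=\langle\xi,\xi'\rangle.$$
Such products span a dense subspace of $E$, so $f$ is a frame. ∎

For this frame, (3) reads $q=\frac12P_\theta(1+W)$. The projection $P_{I,J}$ of [C, §3] is by definition the image of $\frac12P_{\theta_I}(1+W)$ under a $J$-embedding. So its class has type $(I,J)$, and Theorem 1 applies.

**Corollary 6.** *Suppose $F^j(\theta_I)_{12}\in(0,1)$ whenever $|I|$ is even and $0\le j<|I|/2$. Then $[1]$ and the classes $[P_{I,J}]$ form a basis of $K_0(B_\theta)$.*

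Strong total irrationality means that these numbers lie in $(\frac12,1)$ and that $\theta$ is totally irrational. So Corollary 6 contains [C, Theorem 0.1].

## 6. The isomorphism theorem

Let $n\geq 2$ and let $\theta$ be nondegenerate, which is equivalent to simplicity of $A_\theta$. For this application we use the same classification results as [C]:

- $A_\theta$ and $B_\theta$ are simple, separable, unital and nuclear. They satisfy the UCT, have tracial rank zero, and have a unique tracial state $\tau$ ([Ph]; [ELPW, §§5–6]).
- For such algebras a nonzero $K_0$-class is positive exactly when its trace is positive. By Lin's theorem [Li, Theorem 5.2], they are therefore classified by $(K_0,\tau,[1],K_1)$.

Put $R_\theta=\tau(K_0(A_\theta))$. Total irrationality of $\theta$ means that $R_\theta$ has the maximal rank $2^{n-1}$. The next statement therefore contains [C, Theorem 0.3].

**Corollary 7.** *Let $\theta,\theta'$ be nondegenerate $n\times n$ matrices. Then $B_\theta\cong B_{\theta'}$ if and only if $R_\theta=R_{\theta'}$. In particular, $A_\theta\cong A_{\theta'}$ implies $B_\theta\cong B_{\theta'}$. The converse holds whenever $\operatorname{rk}R_\theta\ne2^{n-1}-1$.*

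*Proof.* We may take $\theta$ regular. We first recover the equality $\tau(K_0(B))=\frac12R_\theta$ of [C2]. Since $\tau(\hat z)=\tau(z)$, Theorem 1 and (4) give the inclusion $\subseteq$.

For the other inclusion, let $q_I$ be the projection (3) for $\theta_I$, where $|I|$ is even. By Lemma 3 and Proposition 2, $[q_I+\hat q_I]$ generates $\overline K_0(A_I)\cong\mathbb Z$; this is trivial for $I=\emptyset$. Since $\overline K_0(A_S)=0$ for $|S|$ odd, these classes generate $K_0(A)$. Their traces are $2\tau[q_I]$, which gives $\supseteq$.

Next, let $G$ be a free abelian group of finite rank, $\tau\colon G\to R\subseteq\mathbb R$ a surjective homomorphism, and $u\in G$ a primitive element with $\tau(u)=1$. We claim that if $k=\operatorname{rk}\ker\tau\ne1$, then $(G,\tau,u)$ is determined up to isomorphism by $R$ and $k$.

This is clear for $k=0$, so let $k\ge2$. Write $G=R\oplus\mathbb Z^k$, $u=(1,v)$ and $R\cap\mathbb Q=\frac1d\mathbb Z$. Primitivity gives $\gcd(d,v_1,\dots,v_k)=1$. By Euclid's algorithm, $GL_k(\mathbb Z)$ moves $v$ to a vector $(h,0,\dots,0)$. Modulo $d$ this equals $(h,d,0,\dots,0)$, which can in turn be moved to $v_0=(1,0,\dots,0)$. So we may assume $v=v_0+dv'$.

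The subgroup $\frac1d\mathbb Z$ is a direct summand of $R$, so there is a homomorphism $\ell\colon R\to\mathbb Z$ with $\ell(1)=d$. The automorphism $(r,y)\mapsto(r,y-\ell(r)v')$ preserves $\tau$ and sends $u$ to $(1,v_0)$. This proves the claim.

By Theorem 1, $[1]$ is primitive in $K_0(B)$, and hence also in $K_0(A)$. For $B$ we have $k\ge3\cdot2^{n-1}-2^{n-1}\ge2$. For $A$ we have $k=2^{n-1}-\operatorname{rk}R_\theta$. The $K_1$-groups depend only on $n$. Lin's theorem now shows that $R_\theta$ determines $B_\theta$, and determines $A_\theta$ unless $\operatorname{rk}R_\theta=2^{n-1}-1$. Conversely, each of the two algebras determines $R_\theta$, because its trace is unique. ∎

## References

- **[Bo]** F. P. Boca, *The structure of higher-dimensional noncommutative tori and metric Diophantine approximation*, J. Reine Angew. Math. 492 (1997).
- **[C]** S. Chakraborty, *Symmetrized non-commutative tori revisited*, arXiv:2204.11546.
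- **[C2]** S. Chakraborty, *Tracing projective modules over noncommutative orbifolds*, J. Noncommut. Geom. 17 (2023).
- **[CFW]** S. Chakraborty, C. Farsi, N. Watling, *Appendix to: C. Farsi and N. Watling, Symmetrized noncommutative tori*, Math. Ann. 387 (2023).
- **[CH]** S. Chakraborty, J. Hua, *Higher dimensional Bott classes and the stability of rotation relations*, arXiv:2109.00739.
- **[CK]** S. Chakraborty, P. K. Kundu, *Equivariant Morita equivalence for finite cyclic group actions on noncommutative tori*, arXiv:2610.38695.
- **[CL]** S. Chakraborty, F. Luef, *Metaplectic transformations and finite group actions on noncommutative tori*, J. Operator Theory 82 (2019).
- **[Co1]** A. Connes, *C\*-algèbres et géométrie différentielle*, C. R. Acad. Sci. Paris 290 (1980).
- **[Co2]** A. Connes, *Noncommutative Geometry*, Academic Press, 1994.
- **[DL]** J. F. Davis, W. Lück, *The topological K-theory of certain crystallographic groups*, J. Noncommut. Geom. 7 (2013).
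- **[ELPW]** S. Echterhoff, W. Lück, N. C. Phillips, S. Walters, *The structure of crossed products of irrational rotation algebras by finite subgroups of $SL_2(\mathbb Z)$*, J. Reine Angew. Math. 639 (2010).
- **[FW]** C. Farsi, N. Watling, *Symmetrized non-commutative tori*, Math. Ann. 296 (1993).
- **[Ku]** A. Kumjian, *On the K-theory of the symmetrized non-commutative torus*, C. R. Math. Rep. Acad. Sci. Canada 12 (1990).
- **[Li]** H. Lin, *Classification of simple C\*-algebras of tracial topological rank zero*, Duke Math. J. 125 (2004).
- **[Lu]** F. Luef, *Projective modules over noncommutative tori are multi-window Gabor frames for modulation spaces*, J. Funct. Anal. 257 (2009).
- **[Na]** T. Natsume, On $K_*(C^*(SL_2(\mathbb Z)))$, J. Operator Theory 13 (1985).
- **[Ph]** N. C. Phillips, *Every simple higher dimensional noncommutative torus is an AT algebra*, arXiv:math/0609783.
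- **[Pi]** M. Pimsner, *KK-groups of crossed products by groups acting on trees*, Invent. Math. 86 (1986).
- **[PV]** M. Pimsner, D. Voiculescu, *Exact sequences for K-groups and Ext-groups of certain cross-product C\*-algebras*, J. Operator Theory 4 (1980).
- **[Ri]** M. A. Rieffel, *Projective modules over higher-dimensional non-commutative tori*, Canad. J. Math. 40 (1988).
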